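\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The $p$-$\theta$ relation at second order and patterns of size three in skew Brownian permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-$\theta$ relation of Ang, Sun and Yu converts the skewness of a skew Brownian permuton into an imaginary geometry angle. It is equivalent to a formula for the expected densities of the two patterns of size two. We obtain the next order. For every $\gamma\in(0,2)$ we give an elementary formula for the covariance of the areas of sectors bounded by flow lines on the Liouville quantum sphere. It yields the expected density of every pattern of size three in the skew Brownian permuton, for all $(\rho,q)\in(-1,1)\times[0,1]$. For instance, the expected proportion of increasing triples in a uniform Baxter permutation converges to $\frac{27\sqrt3}{4\pi}-\frac72$. The proof combines conformal welding with the boundary two-point function of Liouville conformal field theory.
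\end{abstract}

\section{Introduction}

A skew Brownian permuton has two descriptions~\cite{Bor23}. One uses a correlated Brownian loop and a skewness parameter. The other uses a $\gamma$-Liouville quantum gravity (LQG) sphere and two space-filling Schramm--Loewner evolution (SLE) curves, coupled through an angle $\theta$. The skewness equals the probability $p$, introduced in~\cite{GHS16}, that a space-filling SLE on a quantum cone is to the left of the flow line of angle $\theta$ at a fixed time. Ang, Sun and Yu~\cite[Theorem 1.1]{ASY25} proved that
\begin{equation}\label{eq:ptheta}
\frac{p}{1-p}=\frac{\sin((\frac12-\frac{\gamma^2}8)(\pi-2\theta))}{\sin((\frac12-\frac{\gamma^2}8)(\pi+2\theta))}.
\end{equation}
The expected density of inversions in the permuton is $\frac{\pi-2\theta}{2\pi}$ by~\cite[Proposition 1.14]{BHSY23}. So~\eqref{eq:ptheta} is equivalent to knowing, in terms of the Brownian parameters, the law of the permutation formed by two points sampled from the permuton.

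In this paper we determine the law for three points, over the same range of parameters. The two-point law depends on $\theta$ alone, because a sphere with three marked points, one of them the root, has no moduli. With one more point the law depends on the LQG geometry. Even so, the answer is elementary: it is a second difference of the function $x(\pi^2-x^2)\cot x$.

Section~\ref{subsec:main} states the LQG formula, Section~\ref{subsec:perm} its consequences for permutons, and Section~\ref{subsec:strategy} outlines the proof. Section~\ref{sec:pre} collects the results we use. Section~\ref{sec:weld} identifies the law of the area of quantum disks in an analytic form, and Section~\ref{sec:comp} carries out the computation.

\subsection{Main Result}\label{subsec:main}

Fix $\gamma\in(0,2)$ and set
\[
\vt=\frac{\pi\gamma^2}4,\qquad \alpha=\pi-\vt,\qquad \nu=\frac\pi\vt=\frac4{\gamma^2}.
\]
Let $B(x)=x(\pi^2-x^2)\cot x$, which is even and analytic on $(-2\pi,2\pi)$. For $|x|\le\alpha$ define
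\begin{equation}\label{eq:G}
\Delta B(x)=B(x+\vt)+B(x-\vt)-2B(x),\qquad
G(x)=\frac{\Delta B(x)-\Delta B(0)}{2\vt(\pi-\vt)(\pi-2\vt)\tan\vt}.
\end{equation}
At $\vt=\frac\pi2$ the product $(\pi-2\vt)\tan\vt$ is given its limiting value $2$. The function $G$ is even and $G(0)=0$. Also $G(\alpha)=1$, because $B(\pi)=-2B(0)$ and
\[
B(\pi-2\vt)-2B(\pi-\vt)-2B(\vt)=2\vt(\pi-\vt)(\pi-2\vt)(\cot\vt-2\cot2\vt).
\]

Consider a unit area $\gamma$-quantum sphere with marked points $0$ and $\infty$~\cite{DMS21}, and an independent whole plane Gaussian free field (GFF), defined modulo $2\pi(\frac2\gamma-\frac\gamma2)$. Let $\eta_\theta$ be its flow line of angle $\theta$ from $0$ to $\infty$~\cite{MS17}. For $\theta\le\theta'\le\theta+2\pi$, the \emph{sector} $[\theta,\theta']$ is the region to the left of $\eta_\theta$ and to the right of $\eta_{\theta'}$. We write $A[\theta,\theta']$ for its quantum area. These areas are additive, and their joint law is unchanged when all angles are shifted by a constant. In particular $\bbE A[0,\varphi]=\varphi/2\pi$. Put
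\[
\Psi(\varphi)=\bbE\big[A[0,\varphi]\,(1-A[0,\varphi])\big].
\]

\begin{theorem}\label{thm:main}
For all $\gamma\in(0,2)$ and $\varphi\in[0,2\pi]$,
\begin{equation}\label{eq:main}
\Psi(\varphi)=\frac16\Big(1-G\big((1-\tfrac{\gamma^2}4)(\varphi-\pi)\big)\Big).
\end{equation}
\end{theorem}

By additivity, this gives the covariance of any two sectors. For example, if $\theta_1\le\theta_2\le\theta_3\le\theta_4\le\theta_1+2\pi$, then
\[
2\,\bbE\big[A[\theta_1,\theta_2]\,A[\theta_3,\theta_4]\big]=\Psi(\theta_3-\theta_1)+\Psi(\theta_4-\theta_2)-\Psi(\theta_4-\theta_1)-\Psi(\theta_3-\theta_2).
\]
It therefore gives the joint law of the positions of two quantum typical points relative to any finite family of flow lines from $0$. The case $\varphi=\pi$ was known: $A[0,\pi]$ is the time at which a space-filling SLE visits a typical point, so it is uniform and $\Psi(\pi)=\frac16$. Our proof does not use this value.

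\subsection{Overview of related works and applications to skew Brownian permutons}\label{subsec:perm}

A permuton is a probability measure on $[0,1]^2$ with uniform marginals; see~\cite{BFW26} for a survey. We write $\mu_{\rho,q}$ for the skew Brownian permuton of correlation $\rho$ and skewness $q$, with the conventions of~\cite{BHSY23,ASY25}. For a permutation $\sigma$ of size $k$, let $d_\sigma$ be the expected density of $\sigma$ in $\mu_{\rho,q}$. This is the probability that $k$ conditionally independent points sampled from $\mu_{\rho,q}$ are in the same relative order as $\sigma$.

\begin{theorem}\label{thm:perm}
Let $(\rho,q)\in(-1,1)\times[0,1]$. Define $\vt\in(0,\pi)$ and $w\in[0,\alpha]$, where $\alpha=\pi-\vt$, by
\[
\rho=-\cos\vt,\qquad q=\frac{\sin w}{\sin w+\sin(w+\vt)}.
\]
Then, with $G$ as in~\eqref{eq:G},
\begin{align*}
d_{321}&=G(w),& d_{231}=d_{312}&=\frac{3w}{2\alpha}-\frac12+\frac12G(\alpha-w)-G(w),\\
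d_{123}&=G(\alpha-w),& d_{132}=d_{213}&=1-\frac{3w}{2\alpha}+\frac12G(w)-G(\alpha-w).
\end{align*}
\end{theorem}

Forgetting one of the three points gives
\[
d_{21}=d_{321}+\tfrac23(d_{231}+d_{312})+\tfrac13(d_{132}+d_{213})=w/\alpha,
\]
which is equivalent to~\eqref{eq:ptheta}. Thus Theorem~\ref{thm:perm} contains the $p$-$\theta$ relation. We do not reprove that relation: we use it once, to convert $q$ into an angle. Theorem~\ref{thm:main} does not depend on it.

Uniform Baxter permutations converge to $\mu_{-1/2,1/2}$~\cite{BM22}, and uniform semi-Baxter permutations converge to $\mu_{-\cos(\pi/5),1/2}$~\cite{Bor22}. Permuton convergence implies convergence of expected pattern densities~\cite[Theorem 2.5]{BBFGMP20}. Taking $(\vt,w)=(\frac\pi3,\frac\pi3)$ and $(\frac\pi5,\frac{2\pi}5)$ gives the following.

\begin{corollary}
In a uniform Baxter permutation of size $n\to\infty$, the expected proportion of each of the patterns $123$ and $321$ converges to
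\[
\frac{27\sqrt3}{4\pi}-\frac72\approx0.2215,
\]
and that of each other pattern of size three converges to $2-\frac{27\sqrt3}{8\pi}\approx0.1393$. For semi-Baxter permutations the limit for $123$ and $321$ is $\frac{125}{12\pi}\cot\frac\pi5-1-\frac{3\sqrt5}2\approx0.2096$.
\end{corollary}

The closest earlier works are~\cite{BHSY23} and~\cite{ASY25}. Borga, Holden, Sun and Yu~\cite{BHSY23} expressed the quadrants at a typical point of the permuton through quantum disks. They computed the intensity measure of the Baxter permuton and proved that all patterns have positive density for $q\in(0,1)$. They also remarked that they had no exact information comparable to the inversion formula for longer patterns. Ang, Sun and Yu~\cite{ASY25} pointed out that the boundary two-point function determines the intensity measure in principle. We know of no earlier exact value of $d_\sigma$ for $\sigma$ of size at least three when $|\rho|<1$ and $0<q<1$. For $\rho=1$, the biased Brownian separable permuton, pattern densities are known~\cite{BBFGMP20}. As $\vt\to\pi$ we have $w/\alpha\to q$ and $G(w)\to q^2$, so Theorem~\ref{thm:perm} recovers their values in size three.

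We do not determine the densities of patterns of size four or more. In particular, the variance of the inversion rate is not computed here.

\subsection{Proof strategy}\label{subsec:strategy}

Following~\cite{BHSY23}, we cut the sphere along two flow lines into two quantum disks~\cite{AHS23}. Then $\Psi$ is a pairing of the derivatives, in the cosmological constant, of two disk partition functions. Their Laplace transforms are given by the formula of Fateev, Zamolodchikov and Zamolodchikov~\cite{FZZ00}, proved in~\cite{ARSZ23}. Fixed-length versions of this formula appear in the physics literature; see~\cite{MT21}.

The resulting double integral does not factorize, and it diverges for $\gamma^2\le\frac43$. We handle both problems by letting the total weight of the two disks vary. When it is small, scaling turns derivatives in the cosmological constant into dilations of the two boundary lengths. By conformal welding, the terms in which both dilations act on the same boundary depend only on the total weight. The remaining cross term splits into one-dimensional integrals. We continue this identity analytically to the weight of the quantum sphere. There the double sine functions cancel, and the integrals can be evaluated by residues.

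To pass to patterns we count points in the four quadrants at a sampled point. This way of counting patterns of size three is a case of the corner trees of~\cite{EL21}.

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum disks, the quantum sphere and flow lines}

For $w>0$, let $\cM(w;\ell,r)$ be the measure on two-pointed quantum disks of weight $W=2w/\pi$ with boundary lengths $\ell,r$, denoted $\cM_2^{\rm disk}(W;\ell,r)$ in~\cite{AHS23}. The disk is thin when $w<\vt$. Writing $A$ for quantum area, define for $\mu>0$
\[
K_w(\ell,r;\mu)=\cM(w;\ell,r)\big[e^{-\mu A\sin\vt}\big].
\]
This kernel is symmetric in $\ell,r$. We write $*$ for composition of kernels in the length variables, at a common value of $\mu$. We use $c$ and $C$ for constants that may change from line to line.

\begin{proposition}[{\cite[Theorems 2.2 and 2.4]{AHS23}}]\label{prop:weld}
\emph{(a)} For $w,w'>0$ we have $K_w*K_{w'}=c\,K_{w+w'}$, where $c>0$ depends only on $w,w',\gamma$.

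\emph{(b)} Let $\varphi\in(0,2\pi)$, $w=\alpha\varphi/\pi$ and $w'=2\alpha-w$. Cut a sample from the infinite measure on quantum spheres of weight $4-\gamma^2$ along the flow lines $\eta_0,\eta_\varphi$ of an independent GFF. The two sectors have joint law $c\iint\cM(w;\ell,r)\times\cM(w';r,\ell)\,d\ell\,dr$.
\end{proposition}

The flow line formulation in (b) is the one used in~\cite[Section 3]{BHSY23}. Under the sphere measure the total area has law $cA^{-\nu}dA$, and given $A$ the surface is a rescaled unit area sphere. Hence for every integer $N>\nu$ and $w,w'$ as in (b),
\begin{equation}\label{eq:ratio}
\Psi(\varphi)=\frac{\iint\partial_\mu^N(\partial_\mu K_w\,\partial_\mu K_{w'})\,d\ell\,dr}{\iint\partial_\mu^{N+2}(K_wK_{w'})\,d\ell\,dr}\bigg|_{\mu=1}.
\end{equation}
Both integrands have constant sign, and both integrals are finite and nonzero.

The next statement comes from~\cite[Theorem 1.17]{Bor23} and~\cite[Sections 2 and 3]{BHSY23}.

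\begin{proposition}\label{prop:quadrants}
Let $\rho=-\cos\vt$, and let $q=p$ correspond to $\theta\in(-\frac\pi2,\frac\pi2)$. Sample a point from $\mu_{\rho,q}$, and let $A_{SE},A_{NE},A_{NW},A_{SW}$ be the masses of the four quadrants at this point. Their joint law is that of the areas of four consecutive sectors of angles $\frac\pi2-\theta$, $\frac\pi2+\theta$, $\frac\pi2-\theta$, $\frac\pi2+\theta$.
\end{proposition}

Indeed, $\mu_{\rho,q}$ is the law of the pair of times at which the two space-filling curves visit a point $z$ sampled from the quantum area measure. The regions they fill before $z$ are bounded by the flow lines from $z$ of angles $\pm\frac\pi2$ and $\theta,\theta-\pi$, respectively. By rerooting invariance of the sphere one may take $z=0$.

\subsection{The double sine function and the boundary two-point function}

Let $S(z)=S_{\gamma/2}(\frac Q2+\frac z{\pi\gamma})$, where $Q=\frac\gamma2+\frac2\gamma$ and $S_{\gamma/2}$ is the double sine function of~\cite{ARSZ23}. It is meromorphic, with poles at $-\pi-\vt-\Lambda$, where $\Lambda=2\vt\mathbb Z_{\ge0}+2\pi\mathbb Z_{\ge0}$. It satisfies
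\begin{equation}\label{eq:shift}
S(z)S(-z)=1,\qquad \frac{S(z+\vt)}{S(z-\vt)}=2\cos\frac z2,\qquad \frac{S(z+\pi)}{S(z-\pi)}=2\cos\frac{\nu z}2,
\end{equation}
and for $|\Re z|<\pi+\vt$,
\begin{equation}\label{eq:logS}
\log S(z)=-\frac i{8\vt}\Big(z^2-\frac{\pi^2+\vt^2}3\Big)-\frac14\int_{\bbR+i0}\frac{e^{zt}\,dt}{t\sinh(\pi t)\sinh(\vt t)}.
\end{equation}
For $w\in\mathbb C$ put
\[
b=\frac w\vt-1,\qquad F_w(y)=S(w-\vt+y)\,S(w-\vt-y),\qquad \wh F_w=F_{-\alpha-w}.
\]
Both functions are even. The poles of $F_w$ lie in $\pm(\pi+w+\Lambda)$, and those of $\wh F_w$ in $\pm(\vt-w+\Lambda)$.

Let $\nu'\in(1,\nu)$ be a non-integer. Move the contour in~\eqref{eq:logS} to $\Im t=\nu'$, and use~\eqref{eq:shift} to extend the result to any vertical strip. This gives a polynomial $\phi_w$ of degree less than $\nu'$, with $\phi_w(0)=1$, such that
\begin{equation}\label{eq:asymp}
F_w(y)=e^{-iby/2}\big(\phi_w(e^{iy})+O(e^{-\nu'\Im y})\big).
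\end{equation}
The estimate holds for $\Im y\ge0$ and bounded $\Re y$, away from the poles. It is locally uniform in $(w,\vt)$.

We also use the classical Fourier transform formula for the double sine function; see~\cite[(A.23)]{BDKK23}. For $0<w<\vt$ and $|\Re y|<\pi+w$, and a constant $C_w\ne0$,
\begin{equation}\label{eq:fourier}
F_w(y)=C_w\int_{i\bbR}e^{ixy/2\vt}\,\wh F_w(x)\,dx.
\end{equation}

Finally, writing $\mu=m^2$ and $\lambda_j=m\cos u_j$, define
\begin{equation}\label{eq:R}
R_w(\lambda_1,\lambda_2;\mu)=m^b\,F_w(u_1+u_2)\,F_w(u_1-u_2).
\end{equation}
This function is even in each $u_j$, symmetric in $\lambda_1,\lambda_2$, and homogeneous of degree $b$ in $(\lambda_1,\lambda_2,m)$.

\begin{proposition}\label{prop:FZZ}
For $0<w<\vt$ there is $c_w>0$ such that for $\mu>0$ and $\Re\lambda_1,\Re\lambda_2\ge0$,
\[
\iint e^{-\lambda_1\ell-\lambda_2r}K_w(\ell,r;\mu)\,d\ell\,dr=c_wR_w(\lambda_1,\lambda_2;\mu).
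\]
\end{proposition}

This is~\cite[Theorem 1.3]{ARSZ23}, transferred to thin disks by thick-thin duality as in~\cite[Section 2.2]{ASY25}. In the notation of those papers, $\beta=\gamma+\frac{2-W}\gamma$ and $u_j=\pi\gamma(\sigma_j-\frac Q2)$. The dependence on $\mu$ follows by scaling, and the extension to complex $\lambda_j$ by analyticity.

\section{Conformal welding and the area of quantum disks}\label{sec:weld}

Suppose $\Re w>0$. For small $\delta>0$ let $\Sigma=\{\lambda:|\arg\lambda|\le\frac\pi2+\delta\}$. On the set
\begin{equation}\label{eq:domain}
|\arg\mu|\le\delta,\qquad \lambda_1,\lambda_2\in\Sigma-\delta|m|,
\end{equation}
we have $|\Re(u_1\pm u_2)|\le\pi+\frac12\Re w$. So $R_w$ is holomorphic there, and it grows at most polynomially by~\eqref{eq:asymp}. With $\Gamma=1+\partial\Sigma$ oriented upwards, define for $\ell,r>0$
\[
k_w(\ell,r;\mu)=\frac1{(2\pi i)^2}\int_\Gamma\int_\Gamma e^{\lambda_1\ell+\lambda_2r}R_w(\lambda_1,\lambda_2;\mu)\,d\lambda_1\,d\lambda_2.
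\]
This kernel is symmetric in $\ell,r$ and holomorphic in $w$. Laplace inversion in Proposition~\ref{prop:FZZ}, followed by rotation of the contours, shows that $K_w=c_wk_w$ for $0<w<\vt$. In particular, the set $\mathcal E$ of $w$ with $k_w\equiv0$ is discrete in $\{\Re w>0\}$. Let
\[
\cI_n=\iint\partial_\mu^n(k_wk_{w'})\big|_{\mu=1}d\ell\,dr,\qquad
\cJ_n=\iint\partial_\mu^n(\partial_\mu k_w\,\partial_\mu k_{w'})\big|_{\mu=1}d\ell\,dr,
\]
and let $\cU=\{(w,w'):\Re w>0,\ \Re w'>0,\ \Re(w+w')<2\pi\}$.

\begin{theorem}\label{thm:kernel}
\emph{(a)} For integers $n>\nu$, the integrals $\cI_n$ and $\cJ_n$ converge absolutely on $\cU$. They are holomorphic in $(w,w')$ and jointly continuous in $(w,w',\vt)$.

\emph{(b)} For $w\in(0,2\pi)\setminus\mathcal E$ we have $K_w=c_wk_w$, where $c_w\neq0$ does not depend on $\ell,r,\mu$.
\end{theorem}

\subsection{Estimates for the two-point function}

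Constants in this subsection are locally uniform in $(w,\vt)$. Choose the signs of $u_1,u_2$ so that $\Im u_j\ge0$, and set $\zeta_j=me^{-iu_j}$. Then
\[
2\lambda_j=\zeta_j+\mu/\zeta_j,\qquad |\zeta_j|\ge|m|,\qquad|\zeta_j|\asymp|\lambda_j|+|m|.
\]
Define two approximations of $R_w$:
\[
R_w^\circ=(\zeta_1\zeta_2)^{b/2}\phi_w\Big(\frac\mu{\zeta_1\zeta_2}\Big)F_w\Big(i\log\frac{\zeta_1}{\zeta_2}\Big),\qquad
P_w=\zeta_1^b\,\phi_w\Big(\frac\mu{\zeta_1\zeta_2}\Big)\phi_w\Big(\frac{\zeta_2}{\zeta_1}\Big).
\]
Since $P_w$ is invariant under $\zeta_2\mapsto\mu/\zeta_2$, it is a polynomial in $\lambda_2$. Applying~\eqref{eq:asymp} to the two factors in~\eqref{eq:R}, we obtain on~\eqref{eq:domain}
\begin{equation}\label{eq:errors}
|R_w^\circ-P_w|\le C\,\Upsilon\,|\zeta_2|^{\nu'},\qquad |R_w-R_w^\circ|\le C\,\Upsilon\,|\mu/\zeta_2|^{\nu'},
\end{equation}
where $\Upsilon=|\zeta_1|^{\Re b-\nu'}(1+|\zeta_2/\zeta_1|)^C$. The last factor of $\Upsilon$ covers the case $|\zeta_2|>|\zeta_1|$, where we bound $R_w^\circ$ and $P_w$ separately.

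For $\lambda_j\in\Sigma$ and $|\mu|$ small compared to $|\lambda_j|^2$, we have $\zeta_j=\lambda_j(1+\sqrt{1-\mu/\lambda_j^2})$. Therefore $R_w^\circ$ and $P_w$ extend holomorphically to the disc
\begin{equation}\label{eq:disc}
|\mu|<c\min(|\lambda_1|,|\lambda_2|)^2,
\end{equation}
and the first bound in~\eqref{eq:errors} remains valid on it.

\begin{lemma}\label{lem:position}
For $j\ge0$ and $0<\ell\le r$,
\[
|\partial_\mu^jk_w(\ell,r;1)|\le C\,\ell^{\,\nu'-\Re w/\vt}\,r^{\,2\min(j,\nu')-\nu'-1}e^{-cr}.
\]
\end{lemma}

\begin{proof}
By homogeneity, $k_w(\ell,r;\mu)=r^{-b-2}k_w(\ell/r,1;\mu r^2)$. It thus suffices to show, for $\ell\le1$ and $\mu>0$, that
\begin{equation}\label{eq:scaled}
|\partial_\mu^jk_w(\ell,1;\mu)|\le C\,\ell^{\,a}\,(1+\mu^{\nu'-j})\,e^{-c\sqrt\mu},\qquad a=\nu'-\Re b-1.
\end{equation}
Move the contours to $\lambda_1\in\ell^{-1}\Gamma$ and $\lambda_2\in\Gamma-\delta|m|$. We may subtract $P_w$ from $R_w$, since the $\lambda_2$-integral of a polynomial times $e^{\lambda_2}$ vanishes. On these contours $|\zeta_2|\ge c$ and $c\le\ell|\zeta_1|\le C(|\ell\lambda_1|+|m|)$. So~\eqref{eq:errors} gives $|k_w(\ell,1;\mu)|\le C\ell^ae^{-c|m|}$ for $|\arg\mu|\le\delta$. Cauchy's estimate now proves~\eqref{eq:scaled} for $\mu$ bounded away from zero.

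For small $\mu$, take $\lambda_2\in\Gamma$ and write $R_w-P_w=(R_w^\circ-P_w)+(R_w-R_w^\circ)$. The first part contributes a function of $\mu$ that is holomorphic and $O(\ell^a)$ in a fixed disc about $0$. The second contributes a function that is holomorphic and $O(\ell^a|\mu|^{\nu'})$ for small $\mu$ with $|\arg\mu|<\delta$. Cauchy's estimate applied to each part gives~\eqref{eq:scaled}.
\end{proof}

Write $D_j=\lambda_j\partial_{\lambda_j}$.

\begin{lemma}\label{lem:momentum}
Let $w>0$ and $\nu'<2$, and let $\mathcal D$ be a monomial in $D_1,D_2$. For $\lambda\in(i\bbR)^2$, $\mu$ in a compact subset of $(0,\infty)$, and $j\ge1$,
\[
|\mathcal DR_w|\le C(1+|\lambda|)^b,\qquad |\partial_\mu^j\mathcal DR_w|\le C(1+|\lambda|)^{b-\nu'}.
\]
\end{lemma}

\begin{proof}
By Cauchy's estimate on discs of radius $c(1+|\lambda_i|)$ about $\lambda_i$, it suffices to treat $\mathcal D=1$ on these discs. By symmetry we may assume that $|\lambda_1|$ is large and $|\lambda_2|\le C|\lambda_1|$. The first bound then follows from~\eqref{eq:errors}.

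Since $\nu'<2$, we have $\phi_w(z)=1+\phi_1z$, and so $P_w=\zeta_1^b(1+2\phi_1\lambda_2/\zeta_1+\phi_1^2\mu/\zeta_1^2)$. This is holomorphic and $O(|\lambda_1|^b)$ for $|\mu|<c|\lambda_1|^2$, whence $\partial_\mu^jP_w=O(|\lambda_1|^{b-2})$. If $\lambda_2$ is bounded, then $R_w-P_w=O(|\lambda_1|^{b-\nu'})$ for complex $\mu$ near our compact set, and Cauchy's estimate finishes the proof. If $\lambda_2$ is large, the same argument applies to $R_w-R_w^\circ$. For the remaining part, Cauchy's estimate on~\eqref{eq:disc} gives $\partial_\mu^j(R_w^\circ-P_w)=O(|\lambda_1|^{b-\nu'}|\lambda_2|^{\nu'-2j})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}

(a) Given a compact subset of $\cU$, take $\nu'$ so close to $\nu$ that $2\nu'-\Re(w+w')/\vt\ge\varepsilon>0$ on it. If $j+j'>\nu$, then $\min(j,\nu')+\min(j',\nu')\ge\nu'$. Lemma~\ref{lem:position} therefore gives
\[
|\partial_\mu^jk_w\,\partial_\mu^{j'}k_{w'}|\le C\ell^\varepsilon r^{-2}e^{-cr}\qquad\text{for }\ell\le r,
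\]
after decreasing $c$. This bound is integrable on $\{\ell\le r\}$ and locally uniform in $\vt$. Part (a) follows by symmetry and dominated convergence.

(b) By Lemma~\ref{lem:position}, the convolution $k_w*k_{w'}$ converges and is holomorphic on $\cU$. For real $w,w'>0$ with $w+w'<\vt$, Proposition~\ref{prop:weld}(a) shows that it is proportional to $k_{w+w'}$. So for any two values $z,z'$ of $(\ell,r,\mu)$,
\begin{equation}\label{eq:dependent}
(k_w*k_{w'})(z)\,k_{w+w'}(z')=(k_w*k_{w'})(z')\,k_{w+w'}(z).
\end{equation}
By analyticity,~\eqref{eq:dependent} holds throughout $\cU$.

We now induct on $w$ in steps of $\vt/2$, starting from the known range $w<\vt$. Given $w\in[\vt,2\pi)\setminus\mathcal E$, write $w=w_1+w_2$ with $w_1\in(\frac\vt2,\vt)$ and $w_2\notin\mathcal E$. By Proposition~\ref{prop:weld}(a) and the induction hypothesis, $K_w$ is a nonzero multiple of $k_{w_1}*k_{w_2}$. By~\eqref{eq:dependent}, it is then a nonzero multiple of $k_w$.\qed

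\section{The function $G$ and the boundary two-point function}\label{sec:comp}

Fix an integer $N>\nu$. On $\cU$ put
\[
\cJ=\frac{\cJ_N}{\cI_{N+2}},\qquad \tau=\frac{w+w'}{2\vt},\qquad \omega=\frac{w-w'}2,\qquad b'=\frac{w'}\vt-1.
\]
The quantum sphere corresponds to $\tau=\nu-1$. By~\eqref{eq:ratio} and Theorem~\ref{thm:kernel}(b), for $\omega\in(-\alpha,\alpha)$ with $\alpha\pm\omega\notin\mathcal E$,
\begin{equation}\label{eq:PsiJ}
\Psi\big(\pi+\tfrac\pi\alpha\omega\big)=\cJ(\alpha+\omega,\alpha-\omega),
\end{equation}
and the denominator of $\cJ$ is nonzero. In Sections~\ref{subsec:cross} and~\ref{subsec:sep} we compute $\cJ$ for small weights. In Section~\ref{subsec:sphere} we continue the result to $\tau=\nu-1$, and in Section~\ref{subsec:final} we prove the two theorems.

\subsection{The variance in terms of a cross term}\label{subsec:cross}

Fix $\nu'\in(1,\min(\nu,\frac32))$. Call $(w,w')$ \emph{small} if $w,w'>0$ and $2\tau<\nu'-1$. For small weights and $\xi\in\bbR^2$, write $R=R_w(i\xi;\mu)$ and $\wt R=R_{w'}(-i\xi;\mu)$. For a function $f(\xi;\mu)$ set
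\[
\langle f\rangle=\int_{\bbR^2}\partial_\mu f(\xi;1)\,d\xi.
\]
We apply this to products $f=\mathcal DR\cdot\mathcal D'\wt R$, where $\mathcal D,\mathcal D'$ are monomials in $D_1,D_2$. These are homogeneous of degree $2\tau-2$ in $(\xi,m)$. By Lemma~\ref{lem:momentum} they satisfy
\begin{equation}\label{eq:fbound}
|f|\le C(1+|\xi|)^{2\tau-2},\qquad|\partial_\mu f|\le C(1+|\xi|)^{2\tau-2-\nu'},
\end{equation}
so $\langle f\rangle$ converges absolutely.

\begin{lemma}\label{lem:cross}
For small weights, the following quantity depends only on $\tau$:
\[
4\tau(\tau-1)\cJ+\frac{\omega^2}{\vt^2}-2\,\frac{\langle D_1R\cdot D_2\wt R\rangle}{\langle R\wt R\rangle}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:FZZ}, each $\partial_\mu^jk_w$ is integrable, with Fourier transform $\partial_\mu^jR$. For $j\ge1$ this transform is integrable by Lemma~\ref{lem:momentum}, since $b-\nu'<-2$. The same holds for $w'$. Parseval's formula therefore gives
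\[
4\pi^2\cI_1=\langle R\wt R\rangle\ne0,\qquad 4\pi^2\cJ_0=\int\partial_\mu R\,\partial_\mu\wt R\,\big|_{\mu=1}d\xi.
\]
As functions of $\mu$, the integrals defining $\cI_1$ and $\cJ_0$ are multiples of $\mu^{\tau-1}$ and $\mu^{\tau-2}$. They are Laplace transforms of measures of constant sign, so they can be differentiated under the integral. Hence $\cJ=\cJ_0/((\tau-1)\cI_1)$, and $\langle\mu^2\partial_\mu R\,\partial_\mu\wt R\rangle=4\pi^2\tau\cJ_0$.

Euler's identity reads $2\mu\partial_\mu R=(b-D_1-D_2)R$, and similarly for $\wt R$. Substituting it and using the symmetry between $\xi_1$ and $\xi_2$, we get
\begin{equation}\label{eq:expand}
\begin{split}
4\tau(\tau-1)\cJ\,\langle R\wt R\rangle={}&bb'\langle R\wt R\rangle-2b\langle R\cdot D_1\wt R\rangle-2b'\langle D_1R\cdot\wt R\rangle\\
&+2\langle D_1R\cdot D_1\wt R\rangle+2\langle D_1R\cdot D_2\wt R\rangle.
\end{split}
\end{equation}

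Since $b,b'<-\frac12$, Plancherel's formula in one variable and Proposition~\ref{prop:weld}(a) give
\[
\int_\bbR R_w(\lambda,it;\mu)\,R_{w'}(\lambda',-it;\mu)\,dt=c\,R_{w+w'}(\lambda,\lambda';\mu),\qquad\lambda,\lambda'\in i\bbR.
\]
By Lemma~\ref{lem:momentum} we may differentiate this identity in $\lambda,\lambda',\mu$. Setting $\lambda'=-\lambda$ and integrating, we obtain for $n,n'\in\{0,1\}$
\[
\langle D_1^nR\cdot D_1^{n'}\wt R\rangle=c\int_\bbR(\partial_\mu D_1^nD_2^{n'}R_{w+w'})(it,-it;1)\,dt.
\]
The last integral depends only on $\tau$, and it is symmetric in $n,n'$. Now divide~\eqref{eq:expand} by $\langle R\wt R\rangle$, and use $b+b'=2\tau-2$ and $bb'=(\tau-1)^2-\omega^2/\vt^2$.
\end{proof}

\subsection{Separation of variables}\label{subsec:sep}

Call the points of $\vt-w+\Lambda$ the \emph{right poles} of $\wh F_w$, and their negatives the \emph{left poles}. For $n,j\in\{0,1\}$ define a vector $V_{nj}=(Y_{nj},Z_{nj})\in\mathbb C^2$ by
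\begin{equation}\label{eq:V}
V_{nj}=\int_{\mathcal C}(\cos\nu x,\,1)\,\big(x(x+2j\vt)\big)^n\,\wh F_w(x)\,\wh F_{w'}(x+2j\vt)\,dx.
\end{equation}
The contour $\mathcal C$ runs from $-i\infty$ to $i\infty$ and is vertical outside a compact set. It leaves the right poles of both factors on its right and the left poles on its left.

By~\eqref{eq:asymp}, the integrand is bounded by a polynomial times $e^{-\Re\tau\,|\Im x|}$. A suitable contour exists unless a left pole meets a right pole, that is, unless one of
\begin{equation}\label{eq:pinch}
2(w-\vt),\qquad 2(w'-\vt),\qquad 2\vt(\tau-1\pm j)
\end{equation}
lies in $\Lambda$. So the $V_{nj}$ are holomorphic on the complement $\cU'$ in $\cU$ of a locally finite union of complex lines. The set $\cU'$ is connected and contains all small weights. Writing $\wedge$ for the determinant of two vectors, put
\[
\Xi=\frac{V_{11}\wedge V_{00}+V_{10}\wedge V_{01}}{V_{00}\wedge V_{01}}.
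\]

\begin{lemma}\label{lem:sep}
For small weights, $V_{00}\wedge V_{01}\ne0$ and $\langle D_1R\cdot D_2\wt R\rangle/\langle R\wt R\rangle=\Xi/4\vt^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: regularization.} For $f$ as in~\eqref{eq:fbound} and $\Re s>\tau$, let $H_f(s)=\int f(\xi;1)(1+|\xi|^2)^{-s}d\xi$. By homogeneity, $\int f(\xi;\mu)(\mu+|\xi|^2)^{-s}d\xi=\mu^{\tau-s}H_f(s)$. Differentiating at $\mu=1$ gives
\[
(\tau-s)H_f(s)=\int\partial_\mu f\,(1+|\xi|^2)^{-s}d\xi-s\int f\,(1+|\xi|^2)^{-s-1}d\xi.
\]
By~\eqref{eq:fbound}, the right side is holomorphic for $\Re s>\tau-\nu'/2$, and this half-plane contains $0$. Thus $H_f$ continues meromorphically, and $\langle f\rangle=\tau H_f(0)$.

\emph{Step 2: factorization.} Take $\mu=1$ and $u_j=\frac\pi2+it_j$, so that $\xi_j=-\sinh t_j$ and $D_j=\tanh t_j\,\partial_{t_j}$. With $y=t_1+t_2$ and $z=t_1-t_2$,
\begin{gather*}
R=F_w(\pi+iy)F_w(iz),\qquad\wt R=F_{w'}(\pi-iy)F_{w'}(-iz),\\
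1+|\xi|^2=\cosh y\cosh z,\qquad d\xi=\tfrac14(\cosh y+\cosh z)\,dy\,dz,\\
\tfrac12(D_1R\cdot D_2\wt R+D_2R\cdot D_1\wt R)\,d\xi=\tfrac14(\cosh y-\cosh z)(\partial_yR\,\partial_y\wt R-\partial_zR\,\partial_z\wt R)\,dy\,dz.
\end{gather*}
For $a\in\{0,\pi\}$ and $n\in\{0,1\}$, let $g_a^n(y)=\partial_y^n[F_w(a+iy)]\,\partial_y^n[F_{w'}(a-iy)]$. By~\eqref{eq:asymp} and Cauchy's estimate,
\begin{equation}\label{eq:gasymp}
g_a^n(y)=c_\pm e^{(\tau-1)|y|}+O(e^{(\tau-2)|y|})\qquad\text{as }y\to\pm\infty.
\end{equation}
So for $j\in\{0,1\}$ the integral $\int g_a^n(y)(\cosh y)^{j-s}dy$ continues meromorphically to $s=0$. Call its value there $I_a^{nj}$. By Step 1,
\begin{equation}\label{eq:products}
\begin{split}
\tfrac4\tau\langle R\wt R\rangle&=I_\pi^{01}I_0^{00}+I_\pi^{00}I_0^{01},\\
\tfrac4\tau\langle D_1R\cdot D_2\wt R\rangle&=I_\pi^{11}I_0^{00}-I_\pi^{01}I_0^{10}-I_\pi^{10}I_0^{01}+I_\pi^{00}I_0^{11}.
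\end{split}
\end{equation}

\emph{Step 3: Fourier transform.} For $\epsilon\in i\bbR$, formula~\eqref{eq:fourier} and Plancherel's formula give
\[
\int g_a^n(y)e^{-\epsilon y}dy=C\,e^{ia\epsilon}\int_{i\bbR}e^{iax/\vt}\Big(-\frac{x(x+2\vt\epsilon)}{4\vt^2}\Big)^n\wh F_w(x)\,\wh F_{w'}(x+2\vt\epsilon)\,dx,
\]
where $C\ne0$ does not depend on $a,n,\epsilon$. By~\eqref{eq:gasymp}, the left side continues meromorphically to $|\Re\epsilon|<2-\tau$. The average of its values at $\epsilon=\pm j$ is $I_a^{nj}$. Indeed, both numbers equal the limit of $\int_{-T}^Tg_a^n(y)\cosh^jy\,dy$ as $T\to\infty$, after a multiple of $e^{\tau T}$ is discarded.

The right side is continued by deforming the contour so that it separates left poles from right poles. Substitute $x\mapsto-x$ in the term $\epsilon=-j$ and take the average. We obtain
\[
I_0^{nj}=C(-4\vt^2)^{-n}Z_{nj},\qquad I_\pi^{nj}=C(-1)^j(-4\vt^2)^{-n}Y_{nj}.
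\]
The two lines of~\eqref{eq:products} become $C^2\,V_{00}\wedge V_{01}$ and $\frac{C^2}{4\vt^2}(V_{11}\wedge V_{00}+V_{10}\wedge V_{01})$.
\end{proof}

Small weights form an open subset of $\bbR^2$, so they are a uniqueness set for holomorphic functions on $\cU'$. By Lemmas~\ref{lem:cross} and~\ref{lem:sep} and Theorem~\ref{thm:kernel}(a), we conclude that
\begin{equation}\label{eq:identity}
\partial_\omega\Big(4\vt^2\tau(\tau-1)\cJ+\omega^2-\tfrac12\Xi\Big)=0
\end{equation}
as an identity of meromorphic functions on $\cU'$, in the coordinates $(\tau,\omega)$.

\subsection{Computation at the weight of the quantum sphere}\label{subsec:sphere}

Assume that $\nu$ is irrational, and let $w=\alpha+\omega$ and $w'=\alpha-\omega$. Then $\tau=\nu-1$ and $2\vt(\tau-1\pm j)\notin\Lambda$. By~\eqref{eq:pinch}, $(w,w')\in\cU'$ for all $\omega$ outside a discrete set. Below, \emph{generic} $\omega$ means $\omega\in(-\alpha,\alpha)$ outside a countable set.

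\begin{proposition}\label{prop:Xi}
For generic $\omega$ we have $V_{00}\wedge V_{01}\ne0$, and
\[
\tfrac12\Xi-\omega^2=-\frac{\cot\vt}{3\vt}\,\Delta B(\omega)+\text{a constant depending only on }\vt.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the double sine functions cancel.} Let $T_k(X)=S(X-2\pi+k\vt)/S(X+2\pi-k\vt)$. By~\eqref{eq:shift},
\[
T_0(X)=\frac1{2(\cos\nu X+\cos\nu\pi)},\quad T_1(X)=\frac{\cos(X/2)}{\cos\nu X-\cos\nu\pi},\quad T_2(X)=\frac{\cos X+\cos\vt}{\cos\nu X+\cos\nu\pi}.
\]
Pairing the four double sine functions in each product, we find
\begin{align*}
\wh F_w(x)\wh F_{w'}(x)&=T_1(x-\omega)\,T_1(x+\omega)=\frac{f_{00}(x)}{2E(x)},\\
\wh F_w(x)\wh F_{w'}(x+2\vt)&=T_0(x-\omega+\vt)\,T_2(x+\omega+\vt)=\frac{f_{01}(x)}{2E(x)},
\end{align*}
where
\[
f_{00}=\cos x+\cos\omega,\qquad f_{01}=\cos(x+\vt+\omega)+\cos\vt,\qquad E(x)=\prod_\pm\big(\cos\nu(x\pm\omega)-\cos\nu\pi\big).
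\]
Put also $f_{1j}=x(x+2j\vt)f_{0j}$. Then $V_{nj}=\int_{\mathcal C}(\cos\nu x,1)f_{nj}(x)/(2E(x))\,dx$.

\emph{Step 2: residues.} The function $E$ is even and $2\vt$-periodic. For generic $\omega$ its zeros are simple and form four disjoint lattices $g+2\vt\mathbb Z$, with $g\in\{\pm\pi\pm\omega\}$. In~\eqref{eq:V}, the right and left poles are respectively
\begin{gather*}
-\pi-\omega+2\vt+\Lambda\quad\text{and}\quad-\pi+\omega+2(1-j)\vt+\Lambda,\\
\pi+\omega-2\vt-\Lambda\quad\text{and}\quad\pi-\omega-2(1+j)\vt-\Lambda.
\end{gather*}
Since $\nu$ is irrational, a right pole in $g+2\vt\mathbb Z$ is at least $g$, and a left pole in it is at most $g-2\vt$. So for both values of $j$ we may use a contour $\mathcal C$ that has $g+2\vt\mathbb Z_{\ge0}$ on its right and the rest of each lattice on its left. The cycle $(\mathcal C+2\vt)-\mathcal C$ then winds once around each of the four points $g$, and around no other zero of $E$.

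For $f=f_{nj}$, choose an exponential polynomial $\Phi$ with frequencies in $\{0,\pm1\}$ such that $\Phi(x+2\vt)-\Phi(x)=f(x)$. Set $L_g[f]=\Phi(g)-\Phi(-g)$. Since $\nu>1$, the function $\Phi(x)\cos(\nu x)/E(x)$ decays exponentially in vertical strips. By periodicity, $V_{nj}$ is the integral of $(\cos\nu x,1)\Phi(x)/(2E(x))$ over $(\mathcal C+2\vt)-\mathcal C$. As $E'$ is odd, the residue theorem gives
\[
V_{nj}=\pi i\sum_{g=\pi\pm\omega}\frac{(\cos\nu g,\,1)}{E'(g)}\,L_g[f_{nj}].
\]
For generic $\omega$ we have $\cos\nu(\pi+\omega)\ne\cos\nu(\pi-\omega)$. Hence $V_{nj}$ is the image of the vector
\[
v_{nj}=\big(L_{\pi+\omega}[f_{nj}],\,L_{\pi-\omega}[f_{nj}]\big)
\]
under an invertible matrix that does not depend on $n,j$. Its determinant cancels from $\Xi$, so we may replace each $V_{nj}$ by $v_{nj}$.

\emph{Step 3: algebra.} We have
\[
L_g[e^{it(x+\vt)}]=\frac{\sin tg}{\sin t\vt},\qquad L_g[\cos tx]=\sin(tg)\cot(t\vt).
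\]
Let $e_1,\dots,e_4$ be the vectors of values at $g=\pi+\omega$ and $g=\pi-\omega$ of
\[
\frac g\vt,\qquad\frac{\sin g}{\sin\vt},\qquad\frac{g^3+2\vt^2g}{3\vt},\qquad\frac{g^2\sin g}{\sin\vt},
\]
and let $\varkappa=\cos^2\vt-\cos^2\omega$. Evaluate the two formulas for $L_g$ and their second $t$-derivatives at $t=0,1$. Using $x(x+2\vt)=(x+\vt)^2-\vt^2$ and $\cos g=-\cos\omega$, we obtain
\begin{align*}
v_{00}&=\cos\omega\,e_1+\cos\vt\,e_2,& v_{10}&=\cos\omega\,e_3+\cos\vt\,e_4-\frac{2\vt^2}{\sin^2\vt}\,v_{00},\\
v_{01}&=\cos\vt\,e_1+\cos\omega\,e_2,& v_{11}&=\cos\vt\,e_3+\cos\omega\,e_4-\frac{2\vt^2}{\sin^2\vt}\,(v_{01}-\varkappa\cos\vt\,e_1).
\end{align*}
Therefore $v_{00}\wedge v_{01}=\varkappa\,e_2\wedge e_1$, and
\begin{align*}
v_{11}\wedge v_{00}+v_{10}\wedge v_{01}={}&2\cos\vt\cos\omega\,(e_3\wedge e_1+e_4\wedge e_2)\\
&+(\cos^2\vt+\cos^2\omega)(e_4\wedge e_1+e_3\wedge e_2)-2\vt^2\cot^2\vt\;v_{00}\wedge v_{01}.
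\end{align*}
Here $e_2\wedge e_1=-\frac{2\pi\sin\omega}{\vt\sin\vt}$, so $v_{00}\wedge v_{01}\neq0$ for generic $\omega$. With $\Omega=\omega^2-\frac{\pi^2-\vt^2}3$,
\[
\frac{e_3\wedge e_1}{e_2\wedge e_1}=-\frac{2\omega(\pi^2-\omega^2)\sin\vt}{3\vt\sin\omega},\qquad
\frac{e_4\wedge e_2}{e_2\wedge e_1}=\frac{2\vt\omega\sin\omega}{\sin\vt},\qquad
\frac{e_4\wedge e_1+e_3\wedge e_2}{e_2\wedge e_1}=-2\Omega.
\]
Up to an additive constant depending only on $\vt$, this gives
\begin{equation}\label{eq:almost}
\tfrac12\Xi-\omega^2=\frac1\varkappa\Big(-\frac{2\sin\vt\cos\vt}{3\vt}B(\omega)+2\vt\cot\vt\;\omega\sin\omega\cos\omega-2\Omega\cos^2\vt\Big).
\end{equation}
On the other hand, $\cot(\omega\pm\vt)=(\sin\omega\cos\omega\mp\sin\vt\cos\vt)/\varkappa$. Substituting this in~\eqref{eq:G} yields
\[
\varkappa\,\Delta B(\omega)=2\sin^2\vt\,B(\omega)-6\vt^2\omega\sin\omega\cos\omega+6\vt\,\Omega\sin\vt\cos\vt.
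\]
So the right side of~\eqref{eq:almost} equals $-\frac{\cot\vt}{3\vt}\Delta B(\omega)$.
\end{proof}

\subsection{The variance and pattern density formulas}\label{subsec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The area $A[0,\varphi]$ increases with $\varphi$ and has mean $\varphi/2\pi$. Hence $\Psi$ is continuous and $\Psi(0)=0$.

Suppose first that $\nu$ is irrational. On the line $\tau=\nu-1$, neither $\cI_{N+2}$ nor $V_{00}\wedge V_{01}$ vanishes identically, so~\eqref{eq:identity} restricts to this line. There $4\vt^2\tau(\tau-1)=4(\pi-\vt)(\pi-2\vt)$. By Proposition~\ref{prop:Xi} and~\eqref{eq:G}, the meromorphic function
\[
\omega\mapsto\cJ(\alpha+\omega,\alpha-\omega)+\tfrac16G(\omega)
\]
is constant. Let $\omega\downarrow-\alpha$ and use~\eqref{eq:PsiJ}. Since $\Psi(0)=0$ and $G(-\alpha)=1$, the constant is $\frac16$. Thus for all $\omega\in(-\alpha,\alpha)$,
\begin{equation}\label{eq:final}
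6\,\cJ_N(\alpha+\omega,\alpha-\omega)=(1-G(\omega))\,\cI_{N+2}(\alpha+\omega,\alpha-\omega).
\end{equation}

By Theorem~\ref{thm:kernel}(a), both sides of~\eqref{eq:final} are continuous in $\vt$ as long as $N>\nu$. So~\eqref{eq:final} also holds for rational $\nu$. For every $\gamma$, it now follows from~\eqref{eq:PsiJ} that~\eqref{eq:main} holds on a dense set of $\varphi$. Continuity of $\Psi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
For $q=0$ and $q=1$ the permuton is supported on the diagonal and the antidiagonal, respectively, and the formulas follow from $G(0)=0$ and $G(\alpha)=1$. Let $q\in(0,1)$. By~\eqref{eq:ptheta}, the corresponding angle satisfies $w=\frac\alpha\pi(\frac\pi2-\theta)$.

By Theorem~\ref{thm:main}, the area of a sector of angle $\pi v/\alpha$ has second moment
\[
M(v)=\frac v{2\alpha}-\frac{1-G(\alpha-v)}6.
\]
Proposition~\ref{prop:quadrants} then gives
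\[
\bbE A_{SE}^2=\bbE A_{NW}^2=M(w),\qquad\bbE A_{NE}^2=\bbE A_{SW}^2=M(\alpha-w).
\]
The sum of two adjacent quadrant masses has second moment $M(\alpha)=\frac13$. Hence the product of two adjacent masses has mean $\frac12(\frac13-M(w)-M(\alpha-w))$. The four masses sum to $1$ and $\bbE A_{SE}=w/2\alpha$, so
\[
\bbE[A_{SE}A_{NW}]=\frac w{2\alpha}-\frac13+M(\alpha-w)=\frac{G(w)}6.
\]
In the same way, $\bbE[A_{NE}A_{SW}]=G(\alpha-w)/6$.

Now sample three points from $\mu_{\rho,q}$. They form $321$ exactly when one of them has one other point to its northwest and one to its southeast. Therefore $d_{321}=6\,\bbE[A_{SE}A_{NW}]$, and likewise $d_{123}=6\,\bbE[A_{NE}A_{SW}]$. The event that one point has both others in a given quadrant yields
\begin{align*}
d_{312}+d_{321}&=3\,\bbE A_{SE}^2,& d_{231}+d_{321}&=3\,\bbE A_{NW}^2,\\
d_{132}+d_{123}&=3\,\bbE A_{NE}^2,& d_{213}+d_{123}&=3\,\bbE A_{SW}^2.
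\end{align*}
These identities give the four remaining densities.
\end{proof}

\end{document}
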